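\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[Stable surfaces with small interior boundaries]
{Embedded stable minimal surfaces with small interior boundaries; A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The main result of \cite{CM2}, by Colding and Minicozzi, concerns an embedded stable minimal annulus that runs from a small ball to a large sphere. It says that what remains after trimming both ends consists of graphs. This estimate is behind their pair of pants decomposition of planar domains in \cite{CM3}. Here we give a short proof of it. The proof makes no use of the topology of the surface, so it gives somewhat more:

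\begin{Thm} \label{t:main}
For each $\tau>0$ there is a $C_1>1$ with the following property. Let $\Gamma\subset \overline{B_R}\subset\RR^3$ be a compact, embedded, two-sided, stable minimal surface with $\partial\Gamma\subset B_{r_0}\cup\partial B_R$, where $C_1^2\,r_0<R$. Then there is a plane over which every component of
\[
\Gamma\cap\{C_1\,r_0\leq |x|\leq R/C_1\}
\]
is a single-valued graph with gradient $\leq\tau$.
\end{Thm}

Theorem 0.3 of \cite{CM2} is the case where $\Gamma$ is an annulus whose interior boundary is connected and lies in $B_{r_0/4}$. (The surfaces there are also compact and two-sided.) As in \cite{CM2}, no bound is assumed on the area of $\Gamma$ or on the length of its boundary.

Two examples show what has to be ruled out. A piece of a helicoid with a tiny disk removed is an embedded annulus that spirals, but it is not stable. A multiple cover of a flat annulus is stable, but it is not embedded. We use the two hypotheses one after the other. Stability provides a positive solution $u$ of the Jacobi equation
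\begin{equation} \label{e:jacobi}
\Delta u+|A|^2\,u=0
\end{equation}
on the interior of $\Gamma$. One application of the maximum principle then shows that $|x|\,|A|$ and $|x|\,|\nabla\log u|$ are small far from both spheres:

\begin{Thm} \label{t:decay}
Let $\Gamma$ be a compact immersed minimal surface in $\RR^3$ with $\partial\Gamma\subset B_{r_0}\cup\partial B_R$, and let $u>0$ solve \eqref{e:jacobi} on its interior. Where $r_0<|x|<R$, we have
\begin{equation} \label{e:decay}
|A|^2+|\nabla\log u|^2\leq\frac{25}{|x|^2\,d^2}\,,
\qquad\text{with }\ d=\min\Big\{\log\frac{|x|}{r_0}\,,\ \log\frac{R}{|x|}\Big\}\,.
\end{equation}
\end{Thm}

The two terms in \eqref{e:decay} have different jobs. The bound on $|A|$ cuts $\Gamma$ into disks and annuli whose boundary curves are locally close to great circles. Embeddedness forces these curves to close up after one turn. The bound on $|\nabla\log u|$, integrated over these short curves, then makes the total curvature of each piece small. This keeps the normal from drifting, however many scales the piece spans.

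The proof in \cite{CM2} goes differently. It builds multi-valued graphs inside stable sectors, extends them using \cite{CM1}, and reaches a contradiction from upper and lower bounds for area growth. That method also gives an area bound for certain unstable surfaces (theorem 0.5 of \cite{CM2}), which we do not address.

Later work suggests a second route, although we have not seen it written out for this theorem. A two-sided stable minimal surface that is complete away from a point is flat. This is lemma 3.3 of Meeks--P\'erez--Ros, \cite{MePeRo}, found independently in \cite{CM3}; its proof uses the metric $|x|^{-2}g$ (cf.\ \cite{GuLa}) and a theorem on conformal type. Together with Schoen's curvature estimate, \cite{Sc}, and a blow-up argument, it makes $|x|\,|A|$ small. Spiraling can then be excluded by passing to a limit lamination, as in lemma 4.1 of \cite{MePeRo}; cf.\ also \cite{DeHaWa}. After that, the tilting of the graph across scales must still be controlled. The proof below needs no prior curvature estimate, no theorem on conformal type, and no limits of surfaces. The only limit argument is for curves in $\Sph^2$.

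Several of our ingredients are known. Lynch, \cite{Ly}, recently combined the Bochner formula with Simons' identity to prove a Cheng--Yau type estimate (cf.\ \cite{ChYa}) for $|A|^2+|\nabla\log u|^2$ in terms of the distance to the boundary. The computation in Lemma \ref{l:weight} is a version of his proposition 4.1, arranged as in Ahlfors' proof of the Schwarz lemma, \cite{Ah}. What we add to it is the choice of weight, which gains the factor $d^{-2}$ in \eqref{e:decay}. The Morse theory in Lemma \ref{l:morse} is standard; see lemma 4.1 of \cite{MePeRo} and cf.\ \cite{Wh}, \cite{ChKeMa}. Confining the Gauss map by its area and its boundary values is how \cite{CM2} treats the case where an area bound is given. All of these steps are proved below.

\vskip2mm
We write $B_r$ for the open ball of radius $r$ about $0\in\RR^3$ and $x$ for the position vector. The induced metric, unit normal, and second fundamental form of $\Gamma$ are $g$, $\nu$, and $A$, so the Gauss curvature is $K=-|A|^2/2$. Stability means that $\int|A|^2\phi^2\leq\int|\nabla\phi|^2$ for every $\phi$ with compact support in the interior.

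Beyond textbook facts, we quote only theorem 1 of \cite{FiSc}: on a complete noncompact manifold, if $V$ is smooth and $\int V\phi^2\leq\int|\nabla\phi|^2$ for all compactly supported $\phi$, then $\Delta u+Vu=0$ has a positive solution. On a surface, completeness can be arranged by a conformal change. This affects neither the hypothesis nor the conclusion if $V$ times the area form is kept fixed. Applied to the interior of each component of a stable $\Gamma$, the theorem gives the function $u$ in \eqref{e:jacobi}.

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}

\part{Curvature decay for stable surfaces in a shell}

This part proves Theorem \ref{t:decay}. Embeddedness plays no role in it.

\section{A maximum principle with a conformal weight}

Set $w=\log u$. We will use the two identities
\begin{align}
\Delta w&=-|A|^2-|\nabla w|^2\,, \label{e:w}\\
\Delta\log|A|^2&=-2\,|A|^2\qquad\text{where }A\neq0\,. \label{e:simons}
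\end{align}
The first is \eqref{e:jacobi}. The second is Simons' identity. For surfaces, it just says that the metric $\frac12|A|^2g$, which is the pullback of the round metric by the Gauss map, has curvature one.

The next lemma bounds $|A|$ and $|\nabla w|$ in terms of any weight whose logarithm is almost subharmonic.

\begin{Lem} \label{l:weight}
Let $\Omega$ be an open set with compact closure in the interior of $\Gamma$. Let $\rho$ be continuous on $\overline\Omega$, smooth and positive in $\Omega$, and zero on $\partial\Omega$. If $\rho^2\,\Delta\log\rho\geq-\kappa$ in $\Omega$ for a constant $\kappa>0$, then in $\Omega$
\begin{equation}
\rho^2\,\big(|\nabla w|^2+\tfrac25\,|A|^2\big)\leq4\,\kappa\,.
\end{equation}
\end{Lem}

\begin{proof}
Set
\[
q=\rho^2|\nabla w|^2\,,\qquad h=\rho^2|A|^2\,,\qquad Q=q+\tfrac25\,h\,,\qquad k=-\rho^2\Delta\log\rho\leq\kappa\,.
\]
For the rest of this proof, all derivatives, norms, and curvatures refer to the metric $\rho^{-2}g$. In this metric $q=|\nabla w|^2$. By \eqref{e:w}, \eqref{e:simons}, and the formula for curvature under a conformal change,
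\begin{equation} \label{e:conf}
\Delta w=-(q+h)\,,\qquad K=-\tfrac12\,h-k\,,\qquad \Delta\log h=-2h-2k\,,
\end{equation}
where the last equation holds on $\{h>0\}$.

Since $Q$ vanishes on $\partial\Omega$, we may assume that it has a positive maximum in $\Omega$, and we compute at that point. There $\nabla q=-\frac25\nabla h$, so $\nabla\Delta w=-\frac35\nabla h$. The Bochner formula and $|\Hess_w|^2\geq\frac12(\Delta w)^2$ give
\begin{equation} \label{e:bochner}
\tfrac12\,\Delta q\geq\tfrac12\,(q+h)^2-\tfrac35\,\langle\nabla w,\nabla h\rangle-\big(\tfrac12\,h+k\big)\,q\,.
\end{equation}
We also have
\begin{equation} \label{e:h}
\tfrac15\,\Delta h\geq\tfrac35\,\langle\nabla w,\nabla h\rangle-\tfrac9{20}\,qh-\tfrac25\,h^2-\tfrac25\,kh\,.
\end{equation}
Indeed, if $h>0$, then \eqref{e:conf} gives $\Delta h=|\nabla h|^2/h-2h^2-2kh$, and \eqref{e:h} is the inequality $|\nabla h-\frac32h\nabla w|^2\geq0$. If $h=0$, then $h$ has a minimum at the point, so $\nabla h=0$ and $\Delta h\geq0$, and \eqref{e:h} again holds.

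Adding \eqref{e:bochner} and \eqref{e:h}, we get
\[
0\geq\tfrac12\,\Delta Q\geq\tfrac12\,q^2+\tfrac1{20}\,qh+\tfrac1{10}\,h^2-k\,Q\geq\tfrac14\,Q^2-\kappa\,Q\,,
\]
where the last step uses $\frac14Q^2\leq\frac12q^2+\frac2{25}h^2$. Hence the maximum of $Q$ is at most $4\kappa$.
\end{proof}

\section{The hyperbolic weight and the proof of Theorem \ref{t:decay}}

We choose $\rho$ so that, on a flat annulus centered at the origin, $\rho^{-2}g$ is a multiple of the complete hyperbolic metric. The same weight works on every minimal surface because $\log|x|$ is subharmonic there.

\begin{proof}
(of Theorem \ref{t:decay}). Fix $R'$ between $r_0$ and $R$. On $\Omega=\Gamma\cap\{r_0<|x|<R'\}$, set
\[
t=\log\frac{|x|}{r_0}\,,\qquad \alpha=\frac{\pi}{\log(R'/r_0)}\,,\qquad \rho=|x|\,\sin\alpha t\,.
\]
Let $\beta=|x|^2|\nabla t|^2$, so that $0\leq\beta\leq1$. By minimality, $\Delta|x|^2=4$, and therefore $|x|^2\Delta t=2(1-\beta)$. It follows that
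\begin{equation}
\rho^2\,\Delta\log\rho=2(1-\beta)\,\big(\sin^2\alpha t+\alpha\,\sin\alpha t\,\cos\alpha t\big)-\alpha^2\beta\geq-\alpha^2\,,
\end{equation}
since $\sin^2\alpha t+\alpha\sin\alpha t\cos\alpha t\geq-\alpha^2/4$. Lemma \ref{l:weight} now gives
\[
\tfrac25\,|x|^2\,\big(|A|^2+|\nabla w|^2\big)\leq\frac{4\,\alpha^2}{\sin^2\alpha t}\,.
\]
Let $R'\to R$. In the limit $\sin\alpha t=\sin\alpha d\geq2\alpha d/\pi$, so the right side is at most $\pi^2/d^2$. Since $5\pi^2/2<25$, this proves \eqref{e:decay}.
\end{proof}

\part{Embedded surfaces with small scale-invariant curvature}

We now deduce Theorem \ref{t:main}. Embeddedness will be used twice through the following observation.

\vskip2mm
\noindent
$(\star)$ If $X$ is a connected manifold, $Y\subset X\times\RR$, and the projection $Y\to X$ is a finite covering, then each component of $Y$ is a graph over $X$.
\vskip2mm

\noindent
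To see this, number the points of each fiber by height. Distinct local sheets never meet, so the number is a locally constant function on $Y$.

\section{The components in a shell are disks and annuli}

The first lemma finds the topology of the pieces of $\Gamma$. It also shows that, far from where a piece begins, its tangent planes pass relatively close to the origin.

\begin{Lem} \label{l:morse}
Suppose that the shell $\{a\leq|x|\leq b\}$ misses $\partial\Gamma$, that $\Gamma$ is transverse to its two boundary spheres, and that $|x|\,|A|\leq\epsilon<1$ in the shell. Let $M$ be a component of $\Gamma\cap\{a\leq|x|\leq b\}$ and set $m=\min_M|x|$. Then $M$ is an annulus if $m=a$ and a disk if $m>a$. In both cases, $M$ meets $\partial B_r$ transversely in one simple closed curve for each $m<r\leq b$, and on $M$
\begin{equation} \label{e:support}
|\langle x,\nu\rangle|\leq m+\epsilon\,|x|\,.
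\end{equation}
\end{Lem}

\begin{proof}
On $M$ we have $\Hess_{|x|^2}\geq2\,(1-|x|\,|A|)\,g>0$, so each critical point of $|x|^2$ is a nondegenerate minimum. Under the downward gradient flow, every point of $M$ therefore either converges to a minimum or reaches a component of $M\cap\partial B_a$. The set of points with a given destination (one minimum, or one such component) is open. Since $M$ is connected, there is only one destination. The flow thus identifies each level set above $m$ with a single circle, which is either $M\cap\partial B_a$ or a small circle around the minimum. This proves everything but \eqref{e:support}.

Parametrize a gradient line by $r=|x|$. Its velocity is $r\,x^T/|x^T|^2$, where $x^T$ is the tangential part of $x$. Hence
\[
\Big|\frac{d}{dr}\,\langle x,\nu\rangle\Big|=r\,\frac{|A(x^T,x^T)|}{|x^T|^2}\leq\epsilon\,.
\]
Every gradient line starts at the level $r=m$, where $|\langle x,\nu\rangle|\leq m$. Integrating gives \eqref{e:support}.
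\end{proof}

\section{Embedded curves close up after one turn}

The next lemma rules out spiraling. The reason behind it is that any two distinct great circles cross.

\begin{Lem} \label{l:curves}
For each $\delta>0$ there is an $\epsilon>0$ with the following property. Let $\sigma\subset\partial B_r$ be a finite union of disjoint smooth simple closed curves. Let $\nu$ be a smooth unit vector field along $\sigma$, orthogonal to $\sigma$, with
\begin{equation} \label{e:curves}
|\langle x,\nu\rangle|\leq2\,\epsilon\,r\qquad\text{and}\qquad|\nu'|\leq\epsilon/r\,,
\end{equation}
where the derivative is with respect to arclength. Then each curve in $\sigma$ has length $\leq7r$, and there is a unit vector $e$ so that $\nu$ is everywhere within angle $\delta$ of $e$ or $-e$.
\end{Lem}

\begin{proof}
We may take $r=1$. Suppose that the lemma fails for a sequence $\sigma_j,\nu_j$ with $\epsilon_j\to0$. The tangent to $\sigma_j$ is orthogonal to both $x$ and $\nu_j$. So each curve in $\sigma_j$ has a periodic unit speed parametrization $\gamma:\RR\to\Sph^2$ with
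\begin{equation} \label{e:ode}
\gamma'=\frac{\nu_j\times\gamma}{|\nu_j\times\gamma|}\,.
\end{equation}
Pick points $p_j\in\sigma_j$ and start the parametrizations at them. After passing to a subsequence, $p_j$ converges and $\nu_j(p_j)\to e$. By \eqref{e:curves}, $\nu_j\to e$ uniformly on compact parameter intervals. By \eqref{e:ode}, the curves then converge in $C^1$ on such intervals to the great circle orthogonal to $e$, traversed at unit speed.

The same applies to any other points $q_j\in\sigma_j$ with $\nu_j(q_j)\to e'$ along a further subsequence. If $e'\neq\pm e$, then the two limit circles cross transversely. A transverse crossing survives $C^1$-small perturbations, so for large $j$ the embedded $\sigma_j$ would have two different tangent lines at one point. This is impossible. Therefore the angle from $\nu_j$ to $\{e,-e\}$ tends to zero uniformly on all of $\sigma_j$.

It follows from \eqref{e:curves} that $\langle x,e\rangle\to0$ uniformly on $\sigma_j$. By \eqref{e:ode}, the longitude $\theta$ about the axis $e$ then satisfies $|\theta'|\to1$ uniformly. In particular, for large $j$, the longitude is a covering map from each curve in $\sigma_j$ to the circle. By $(\star)$, with $\langle x,e\rangle$ as the height, this covering has one sheet. So the lengths of the curves tend uniformly to $2\pi<7$. Both conclusions thus hold for large $j$, which is a contradiction.
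\end{proof}

\section{The Gauss map and the proof of Theorem \ref{t:main}}

We will use the two lemmas to control the normal on the boundary of each piece. The Gauss map carries this control to the interior, and $(\star)$ then makes the piece a graph.

\begin{proof}
(of Theorem \ref{t:main}). Set $\delta=\min\{\frac1{10},\frac13\arctan\tau\}$ and let $\epsilon\leq\delta$ be given by Lemma \ref{l:curves}. Define
\[
\Lambda=\exp(5/\epsilon)\qquad\text{and}\qquad C_1=4\Lambda/\epsilon\,.
\]
By Sard's theorem, we can choose $a\in[\Lambda r_0,2\Lambda r_0]$ and $b\in[R/(2\Lambda),R/\Lambda]$ so that $\Gamma$ is transverse to $\partial B_a$ and $\partial B_b$. With $s=a/\epsilon$, we have
\begin{equation} \label{e:radii}
2s\leq C_1\,r_0<R/C_1\leq\epsilon\,b/2\,.
\end{equation}
Let $u>0$ solve \eqref{e:jacobi} and set $w=\log u$. By Theorem \ref{t:decay},
\begin{equation} \label{e:small}
|x|\,|A|\leq\epsilon\quad\text{and}\quad|x|\,|\nabla w|\leq\epsilon\qquad\text{on }\Gamma\cap\{a\leq|x|\leq b\}\,.
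\end{equation}

Let $P$ be a component of $\Gamma\cap\{C_1r_0\leq|x|\leq R/C_1\}$, and let $M$ be the component of $\Gamma\cap\{a\leq|x|\leq b\}$ that contains it. By \eqref{e:radii}, $m=\min_M|x|\leq\epsilon\,b$. Lemma \ref{l:morse} leaves two cases:
\begin{enumerate}
\item[(1)] $M$ is a disk. Then we set $N=M$.
\item[(2)] $M$ is an annulus and $m=a=\epsilon\,s$. Then we set $N=M\cap\{|x|\geq s\}$.
\end{enumerate}
In either case $N$ is compact, connected, and contains $P$. Its boundary is one curve in $\partial B_b$ and, in case (2), one more curve in $\partial B_s$. By \eqref{e:support},
\begin{equation} \label{e:radial}
|\langle x,\nu\rangle|\leq2\,\epsilon\,|x|\qquad\text{on }\partial N\text{, and on all of }N\text{ in case (2)}\,.
\end{equation}
By \eqref{e:small} and \eqref{e:radial}, Lemma \ref{l:curves} applies to the boundary curves. We apply it once to the union of the outer curves of all the finitely many $N$'s, which gives a vector $e$ independent of $P$. We apply it separately to each inner curve. Thus $\nu$ maps the outer curve of $N$ into a closed cap $D_1\subset\Sph^2$ of radius $\delta$ centered at $e$ or $-e$. It maps the inner curve into some closed cap $D_2$ of radius $\delta$. In case (1), set $D_2=D_1$.

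We claim that $\nu(N)\subset D_1\cup D_2$. By \eqref{e:w}, Stokes' theorem, \eqref{e:small}, and the length bound in Lemma \ref{l:curves},
\begin{equation} \label{e:area}
\Area\big(\nu(N)\big)\leq\frac12\int_N|A|^2\leq-\frac12\int_N\Delta w\leq\frac12\int_{\partial N}|\nabla w|\leq7\,\epsilon<1\,.
\end{equation}
The set $U=\Sph^2\setminus(D_1\cup D_2)$ is connected, has area greater than $2\pi$, and misses $\nu(\partial N)$. The Gauss map of a minimal surface is anti-holomorphic, so on the interior of $N$ it is constant or open. If it is constant, then the claim is clear. Otherwise $\nu(N)\cap U$ is both open and closed in $U$. By \eqref{e:area} it is not all of $U$, so it is empty. This proves the claim. Since $\nu(N)$ is connected and meets $D_1$, we conclude that
\begin{equation} \label{e:tilt}
\nu\text{ is within angle }3\delta\text{ of }e\text{ or }-e\text{ on all of }N\,.
\end{equation}

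Let $\Pi$ be the orthogonal projection to the plane $e^{\perp}$. By \eqref{e:tilt}, $N$ is locally a graph over $e^\perp$ with gradient $\leq\tan3\delta\leq\tau$. Moreover, wherever \eqref{e:radial} holds we have $|\langle x,e\rangle|\leq(2\epsilon+3\delta)\,|x|\leq|x|/2$, and hence $|\Pi(x)|>|x|/2$. Define $X\subset e^\perp$ by
\[
X=\{|y|<b/2\}\ \text{ in case (1)}\,,\qquad X=\{s<|y|<b/2\}\ \text{ in case (2)}\,.
\]
Then $\Pi(\partial N)$ misses $X$ and, by \eqref{e:radii}, $\Pi(P)\subset X$. Since $N$ is compact, the map $\Pi:N\cap\Pi^{-1}(X)\to X$ is a proper local diffeomorphism, and so it is a finite covering. By $(\star)$, each component of $N\cap\Pi^{-1}(X)$ is a graph over $X$. The connected set $P$ lies in one of these graphs, and the theorem follows.
\end{proof}

\end{document}
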